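\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\oH}{\overline{H}}
\newcommand{\oK}{\overline{K}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Closed intervals of $C^*$-algebras]{Order isomorphisms between arbitrary closed intervals of $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order isomorphisms between closed intervals $[a_1,a_2]$ of arbitrary $C^*$-algebras. The algebras need not be unital, and the length $a_2-a_1$ need not be invertible. Modulo a commutative ideal, such a map is a Jordan $^*$-isomorphism between spaces of quasi-multipliers followed by a M\"obius transformation, and we find exactly which parameters occur. We deduce that order isomorphic intervals are always affinely order isomorphic. In separable algebras, two intervals are order isomorphic if and only if their lengths generate Jordan $^*$-isomorphic hereditary subalgebras. This extends results of Mori and El Khatiri on von Neumann algebras and $AW^*$-algebras.
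\end{abstract}

\maketitle

\section{Introduction}

An order isomorphism between partially ordered sets is a bijection $\Phi$ such that $x\le y$ holds exactly when $\Phi(x)\le\Phi(y)$. Neither linearity nor continuity is required. For linear maps of $C^*$-algebras the basic result is the following \cite{Kadison}.

\begin{thm}[Kadison]\label{Kad}
A unital linear order isomorphism between the self-adjoint parts of two unital $C^*$-algebras is the restriction of a Jordan $^*$-isomorphism.
\end{thm}

Brown proved that linearly order isomorphic $\sigma$-unital $C^*$-algebras are Jordan $^*$-isomorphic \cite[Corollary 4.7]{Brown1}. Hatori and Oi \cite{HO} showed that positively homogeneous order isomorphisms between the cones of arbitrary $C^*$-algebras are linear. Without any algebraic assumption, Moln\'ar \cite{Molnar} and \v{S}emrl \cite{Semrl} treated the algebra of all bounded operators on a Hilbert space, and Mori \cite{Mori} treated all operator intervals of von Neumann algebras. For the commutative case see \cite{ES}.

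The closest work to ours is that of El Khatiri \cite{EK}. He described the order isomorphisms between the self-adjoint parts of unital $C^*$-algebras by means of regular monotone completions. He also described those between operator intervals of $AW^*$-algebras. His bounded intervals have invertible length, and for closed ones he assumes that the algebras are finite or that the midpoint is sent to an interior point. Both \cite[Section 5]{Mori} and \cite[Section 7]{EK} raise the question of operator intervals in general $C^*$-algebras.

An order isomorphism between operator intervals of any kind, including whole self-adjoint parts, restricts to the closed subintervals $[a_1,a_2]=\{x:a_1\le x\le a_2\}$. The local form of the question is therefore the following.

\begin{prob}\label{problem}
Let $[a_1,a_2]$ and $[b_1,b_2]$ be closed intervals of two $C^*$-algebras. When are they order isomorphic, and what are the order isomorphisms between them?
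\end{prob}

We solve this problem. In a von Neumann algebra, every closed interval is a copy of the effect algebra $[0,1]$ of a corner. No such reduction is available here. The interval is the self-adjoint unit ball of a space of quasi-multipliers, which need not be closed under squares, and it need not be order isomorphic to any effect algebra (Remark \ref{noteffect}).

Our proof does not use projection lattices or Dye's theorem. We measure positive elements along decreasing sequences, adapting the strength of an effect along a ray \cite{BG}. A quantitative form of the failure of Riesz interpolation forces an order isomorphism to act on these strengths by fractional linear functions. This lets us differentiate it at an endpoint, and Sch\"affer's theorem \cite{Schaffer} shows that the derivative is linear. The passage to regular monotone completions is taken from \cite{EK}.

Section \ref{S1} collects preliminaries and Section \ref{S2} states the results. Section \ref{S3} studies strengths. Section \ref{S4} treats intervals without a commutative part, and Section \ref{S5} reduces the general case to this one. Section \ref{S6} contains examples and a question.

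\section{Preliminaries}\label{S1}

For a $C^*$-algebra $H$, we write $H^{sa}$ and $H^+$ for its self-adjoint part and positive cone. We put $\tH=H$ if $H$ is unital, and otherwise $\tH$ is the unitization. For positive elements, $x\asymp y$ means that each is dominated by a multiple of the other. If $x$ is positive and invertible, then
\begin{equation}\label{inv}
vv^*\le x\iff v^*x^{-1}v\le1 .
\end{equation}

For a positive number or operator $x$ of norm less than $1$, put $\hat x=x(1-x)^{-1}$. For $\lambda>0$, the function
$$f_\lambda(t)=\frac{\lambda t}{1+(\lambda-1)t}$$
is operator monotone on $[0,1]$, has inverse $f_{1/\lambda}$, and multiplies $\hat t$ by $\lambda$. For a positive invertible $\beta$, the map
$$\gamma_\beta(m)=\beta-\beta(\beta+m)^{-1}\beta$$
is an order isomorphism of the positive cone onto $\bigcup_{0<t<1}[0,t\beta]$. It satisfies $\gamma_\beta(m)\asymp m$ and $\gamma_\beta(\hat t\beta)=t\beta$.

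\subsection{Regular monotone completions}
By Hamana's theorem \cite[Theorem 3.1]{Hamana}, $\tH$ is a unital subalgebra of an essentially unique monotone complete $C^*$-algebra $\oH$ with two properties. First, $\oH^{sa}$ is the monotone closure of $\tH^{sa}$. Second, each element of $\oH^{sa}$ is the supremum of the elements of $\tH^{sa}$ below it, and hence the infimum of those above it. We call the second property \emph{regularity}.

We use the following standard facts about $\oH$; see \cite{Berberian,SW}. Polar decompositions exist, and $x\mapsto vxv^*$ preserves suprema of bounded increasing nets. If $ss^*\le vv^*$, then $s=v\zeta$ for a contraction $\zeta$; this follows from the polar decomposition of the row $(s,(vv^*-ss^*)^{1/2})$.

We call $w\ge0$ \emph{nonsingular} if its support projection is $1$. In that case $y\mapsto w^{1/2}yw^{1/2}$ is an order isomorphism of $\oH^{sa}$ onto $\{x\in\oH^{sa}:\pm x\le Cw\text{ for some }C\}$. By regularity, an increasing approximate unit of $H$ has supremum $1$ in $\oH$. Hence strictly positive elements of $H$ are nonsingular.

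\begin{lem}\label{sup}
If $y\in\oH^+$ and $y\asymp y_0$ for some $y_0\in H^+$, then $y=\sup\{u\in H^+:u\le y\}$.
\end{lem}

\begin{proof}
We first prove the conclusion for a positive invertible $k\in\oH$. Let $m$ majorize all $u\in H^+$ below $k$. If $h\in\tH$ and $h\ge k^{-1}$, then $m\ge h^{-1/2}eh^{-1/2}$ for all positive contractions $e\in H$, so $m\ge h^{-1}$. Thus $m$ is invertible and $m^{-1}\le h$. Regularity gives $m^{-1}\le k^{-1}$, that is, $m\ge k$.

Now write $y=y_0^{1/2}ky_0^{1/2}$ with $k$ positive and invertible, and let $m$ majorize all $u\in H^+$ below $y$. Put $s=y_0^{1/2}+\eps$ with $0<\eps<1$. For $u\in H^+$ below $k$ we have $sus\le m+C\eps$, with $C$ independent of $u$ and $\eps$. Since $s$ is invertible, $sks\le m+C\eps$. Let $\eps\to0$.
\end{proof}

The next lemma is a linear variant of \cite[Theorem 3.6]{EK}, proved by the same idea.

\begin{lem}\label{ext}
Let $V\subseteq\oH^{sa}$ and $W\subseteq\oK^{sa}$ be subspaces containing unitary conjugates of $\tH^{sa}$ and $\widetilde K^{sa}$. Every unital linear order isomorphism $J:V\to W$ extends uniquely to a Jordan $^*$-isomorphism $\oH\to\oK$.
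\end{lem}

\begin{proof}
Call $x\in\oH^{sa}$ and $x'\in\oK^{sa}$ partners if $J$ maps $\{y\in V:y\le x\}$ onto $\{y\in W:y\le x'\}$. By regularity this is equivalent to the same condition for majorants, and passing to partners preserves the order in both directions. The set of elements having a partner is closed under bounded increasing limits (use majorants) and bounded decreasing limits (use minorants). So every element, on either side, has a partner.

We obtain the unique order isomorphism extending $J$. It is additive, because $x_1+x_2=\sup\{y_1+y_2:y_i\in V,\ y_i\le x_i\}$, and it is positively homogeneous for a similar reason. Apply Theorem \ref{Kad}.
\end{proof}

\subsection{Closed intervals and quasi-multipliers}
Let $a_1\le a_2$ be distinct self-adjoint elements of a $C^*$-algebra $A$. Put $a=a_2-a_1$, and let $H$ be the hereditary subalgebra generated by $a$, in which $a$ is strictly positive. The space of quasi-multipliers of $H$, realized in $\oH$ (compare \cite{FP}), is
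$$Q(H)=\{y\in\oH:HyH\subseteq H\}.$$
It is closed and self-adjoint, and it contains $\tH$. An element $y$ belongs to it as soon as $hyh\in H$ for one strictly positive $h\in H$. Therefore
\begin{equation}\label{chart}
y\longmapsto\tfrac12(a_1+a_2)+\tfrac12a^{1/2}ya^{1/2}
\end{equation}
is an affine order isomorphism of $\BB(H)=\{y\in Q(H):-1\le y\le1\}$ onto $[a_1,a_2]$.

All products of quasi-multipliers will be taken in $\oH$. Put
$$R(H)=\{k\in\oH:Q(H)\,k\,Q(H)\subseteq Q(H)\}.$$
The definitions show that $R(H)$ is a $C^*$-algebra with $H\subseteq R(H)\subseteq Q(H)$, that $R(H)Q(H)R(H)\subseteq R(H)$, and that $Q(H)$ is a bimodule over $\mathbb C1+R(H)$.

\subsection{M\"obius transformations}
For self-adjoint $\kappa$ and $y$ with $\|\kappa\|\le1$ and $\|y\|<1$, put
$$m_\kappa(y)=\kappa+g\,y(1+\kappa y)^{-1}g,\qquad g=(1-\kappa^2)^{1/2}.$$
For $\|\kappa\|<1$ these are the transformations of Potapov and Harris \cite{Harris}. We have
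$$y(1+\kappa y)^{-1}-y'(1+\kappa y')^{-1}=(1+y'\kappa)^{-1}(y-y')(1+\kappa y)^{-1}.$$
Thus the derivative of $m_\kappa$ is a positive map, so $m_\kappa$ preserves the order. It is injective if $g$ is nonsingular.

\begin{defn}
An element $w\in Q(H)^+$ is \emph{essential} if it has a nonzero common minorant in $Q(H)^+$ with every nonzero element of $Q(H)^+$. An element $\kappa\in\BB(H)$ is \emph{admissible} if
\begin{enumerate}
\item[(i)] $\kappa\in R(H)$;
\item[(ii)] $y\in\oH$ and $gyg\in Q(H)$ imply $y\in Q(H)$;
\item[(iii)] $1+\kappa$ and $1-\kappa$ are essential.
\end{enumerate}
If $\|\kappa\|<1$, then (ii) follows from (i), and (iii) is automatic.
\end{defn}

\section{The statement of main results}\label{S2}

Let $[a_1,a_2]$ and $[b_1,b_2]$ be closed intervals, each with more than one point, in arbitrary $C^*$-algebras $A$ and $B$. Let $H$ and $K$ be the hereditary subalgebras generated by $a=a_2-a_1$ and $b=b_2-b_1$. By \eqref{chart} we may identify the intervals with $\BB(H)$ and $\BB(K)$, and by translation with $[0,a]$ and $[0,b]$.

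\begin{thm}\label{main}
Suppose that $H$ has no nonzero commutative ideal.
\begin{enumerate}
\item For every order isomorphism $\Phi:\BB(H)\to\BB(K)$ there are a unique Jordan $^*$-isomorphism $J:\oH\to\oK$ with $J(Q(H))=Q(K)$ and a unique admissible $\kappa\in\BB(K)$ such that
$$\Phi(y)=m_\kappa(J(y)),\qquad y\in\BB(H),\ \|y\|<1.$$
\item Every such pair $(J,\kappa)$ arises from exactly one order isomorphism $\Phi$.
\end{enumerate}
\end{thm}

\begin{rem}
If $B$ is unital and $b$ is invertible, then $Q(K)=R(K)=B$, and (i) is automatic. If $B$ is also an $AW^*$-algebra, then (ii) follows from (iii) by factorization, since essential elements are nonsingular (Lemma \ref{calc}). This special case removes the finiteness and invertibility assumptions of \cite[Theorem 4.7]{EK}. For von Neumann algebras, (iii) is Mori's condition of locally measurable invertibility.
\end{rem}

Commutative ideals are handled by the next theorem. We write $I^\perp$ for the annihilator of an ideal $I$.

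\begin{thm}\label{split}
Let $I$ and $I'$ be the largest commutative ideals of $H$ and $K$. Every order isomorphism $\Phi:[0,a]\to[0,b]$ induces an order isomorphism $\Phi_0$ between the corresponding intervals of $H/I$ and $K/I'$, and an order isomorphism $\Phi_1$ between those of $H/I^\perp$ and $K/I'^\perp$. These two maps determine $\Phi$. The first two quotients have no nonzero commutative ideal, and the last two are commutative.
\end{thm}

Thus $\Phi_0$ is given by Theorem \ref{main}, and $\Phi_1$ by the known commutative theory, which we recall in Section \ref{S5}. The following classification needs no assumption on ideals.

\begin{thm}\label{class}
The following are equivalent.
\begin{enumerate}
\item $[a_1,a_2]$ and $[b_1,b_2]$ are order isomorphic.
\item $[a_1,a_2]$ and $[b_1,b_2]$ are affinely order isomorphic.
\item Some Jordan $^*$-isomorphism $\oH\to\oK$ maps $Q(H)$ onto $Q(K)$.
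\end{enumerate}
If $H$ and $K$ are separable, these conditions hold if and only if $H$ and $K$ are Jordan $^*$-isomorphic.
\end{thm}

\begin{cor}\label{global}
Let $A$ and $B$ be separable $C^*$-algebras, unital or not. If $A^{sa}$ and $B^{sa}$, or $A^+$ and $B^+$, are order isomorphic, then $A$ and $B$ are Jordan $^*$-isomorphic.
\end{cor}

\section{Strengths along decreasing sequences}\label{S3}

Throughout this section, $\Phi:[0,a]\to[0,b]$ is an order isomorphism. Everything said about $H$ applies to $K$ as well.

\subsection{Local comparison}
For $x,z\in H^+$, write $x\preceq z$ if every nonzero element of $[0,x]$ has a nonzero common minorant with $z$ in $H^+$. This relation is transitive, and it holds if $x$ is dominated by a multiple of $z$. For $x,x'\in\oH^+$, we say that $x\le x'$ \emph{on $z$} if
$$y\in H^+,\quad y\preceq z,\quad y\le x\quad\Longrightarrow\quad y\le x'.$$
This relation is also transitive. It survives multiplying $x$ and $x'$ by the same positive number, and replacing $z$ by any $z'\preceq z$. For elements of $[0,a]$, both relations are defined by the order of $[0,a]$ alone, so $\Phi$ preserves them.

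If $0\ne z\in[0,a]$ and $sa\le ta$ on $z$, then $s\le t$. This is seen by testing with the largest multiple of $z$ below $sa$.

\begin{lem}\label{forms}
Let $x\preceq z$ and $h\in\tH$. If $h=h^*$ and $zhz\le0$, then $xhx\le0$. If $hz=0$, then $hx=0$.
\end{lem}

\begin{proof}
For the first assertion, put $k=x^{1/2}hx^{1/2}$ and $v=x^{1/2}k_+^{1/2}$, so that $v^*hv=k_+^2$. If $k_+\ne0$, then $vv^*$ and $z$ have a nonzero common minorant $y\in H^+$. Factor $y^{1/2}=vs=z^{1/2}s'$. Then
$$s^*k_+^2s=s'^*z^{1/2}hz^{1/2}s'\le0.$$
Hence $k_+s=0$ and $y=0$, a contradiction. The second assertion follows by applying the first to $h^*h$.
\end{proof}

\begin{lem}\label{dich}
Let $0\ne z\in[0,a]$.
\begin{enumerate}
\item If $x,x'\in\oH^+$ and $x\le x'$ fails on $z$, there are $0\ne z'\in[0,z]$, $0<\theta<1$ and $\delta>0$ such that $x'\le\theta x$ and $\delta\le x$ on $z'$.
\item For each $0<\theta<1$, there are $0\ne z'\in[0,z]$ and $\eps>0$ such that $\theta(a+\eps)\le a$ on $z'$.
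\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $y\preceq z$ with $y\le x$ and $y\not\le x'$. By regularity, there is an invertible $x''\in\tH$ with $x''\ge x'$ and $y\not\le x''$. Choose $\delta>0$ and $0<\theta<1$ such that $y_\delta=(y-\delta)_+$ satisfies $\theta y_\delta\not\le x''$. Put
$$m=\max(y,\delta),\quad e=\min(1,y/\delta)^{1/2},\quad h=\theta x''^{-1}-m^{-1},\quad k=y_\delta^{1/2}hy_\delta^{1/2}.$$
By \eqref{inv}, $k_+\ne0$. The element $z''=y_\delta^{1/2}k_+y_\delta^{1/2}$ is nonzero, and it satisfies $z''\preceq z$, $z''hz''\ge0$ and $ez''=z''$.

Let $u\preceq z''$. Lemma \ref{forms} gives $uhu\ge0$ and $eu=u$. If $u\le m$, then $u\le eme=y$. Hence $\delta\le m\le x$ on $z''$. If $u\le x'$, then
$$u^{1/2}m^{-1}u^{1/2}\le\theta u^{1/2}x''^{-1}u^{1/2}\le\theta.$$
Hence $x'\le\theta m$ on $z''$. Take for $z'$ a nonzero common positive minorant of $z''$ and $z$.

(2) By (1), applied to $x=a$ and $x'=0$, we may assume that $\delta\le a$ on $z$ for some $\delta>0$. The set of such $\delta$ is bounded, so we can choose one for which $\delta/\theta\le a$ fails on $z$. Then $\delta/\theta\le a+\eps$ fails on $z$ for some $\eps>0$. By (1), $a+\eps\le\delta/\theta$ on some nonzero $z'\in[0,z]$. Thus $\theta(a+\eps)\le\delta\le a$ on $z'$.
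\end{proof}

\subsection{The failure of interpolation}
Call $z_1,z_2\in[0,a]$ \emph{linked} if, for some irreducible representation $\pi$ of $H$, there are two linearly independent vectors, one in the range of $\pi(z_1)$ and the other in the range of $\pi(z_2)$.

\begin{lem}\label{riesz}
Let $z_1,z_2\in[0,a]$ be linked.
\begin{enumerate}
\item There is $0\ne z\in[0,z_1]$ such that every nonzero element of $[0,z]$ is linked with $z_2$.
\item Let $0<s_i<t_i<1$ and $\hat s_1/\hat t_1+\hat s_2/\hat t_2>1$. Then there are $x_i\in[0,s_ia]$, dominated by multiples of $z_i$, and $u_1,u_2\in[0,a]$ with the following properties. We have $t_ia\le u_j$ on $x_i$ for all $i,j$, but no $l\in H^{sa}$ satisfies $x_i\le l\le u_j$ for all $i,j$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $s_i,t_i$ as in (2). By Kadison's transitivity theorem, there are $v_i\in z_iH$ and a pure state $\varphi$ for which the matrix $(\varphi(v_i^*v_j))$ is invertible. This is an open condition on $\varphi$. Let $v$ be the row $(v_1,v_2)$ and put
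$$G_n=v^*(a+1/n)^{-1}v\in\mathrm M_2(H).$$
This sequence is bounded and increasing. Applying states entrywise, put $G(\psi)=\lim_n\psi(G_n)$. The pure states form a Baire space \cite[Section 4.3]{Pedersen}, so we may take $\varphi$ to be a point of continuity of this function. The matrix $G=G(\varphi)$ is positive and invertible.

We first work in $\mathrm M_2(\mathbb C)$. For $N>1$ and $R=(N^2-N)^{1/2}$, both matrices $\left(\begin{smallmatrix}N&\pm R\\ \pm R&N\end{smallmatrix}\right)$ majorize $e_{11}$ and $e_{22}$. Testing on the vectors $(1,\mp1)$ shows that a common minorant of the two has trace at most $2(N-R)$, and this number tends to $1$. So, for large $N$, no common minorant majorizes both matrices $(\hat s_i/\hat t_i)e_{ii}$.

Put $p_i=e_{ii}/G_{ii}$. Apply the diagonal congruence sending $e_{ii}$ to $\hat t_ip_i$, and then $\gamma_{G^{-1}}$, which sends $\hat tp_i$ to $tp_i$. We obtain matrices $n_1,n_2$ strictly below $G^{-1}$ such that $t_ip_i\le n_j$, while the system $s_ip_i\le l\le n_j$ has no solution. By compactness, there is $\eta>1$ such that $\eta^2n_j\le G^{-1}$ and
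\begin{equation}\label{nosol}
\eta^{-1}s_ip_i\le l\le\eta n_j\qquad(i,j=1,2)
\end{equation}
has no solution.

For $n\ge n_0$ we have $\psi(G_{n_0})\le\psi(G_n)\le G(\psi)$. Hence $\psi(G_n)$ is uniformly close to $G$ for large $n$ and for pure states $\psi$ in a small neighbourhood of $\varphi$. By excision \cite[Proposition 2.2]{AAP}, there is a nonzero hereditary subalgebra $D$ of $H$ all of whose pure states extend to elements of this neighbourhood. So we can arrange that
\begin{equation}\label{scalar}
\eta^{-1}k^*Gk\le k^*G_nk\le\eta\,k^*Gk,\qquad k\in\mathrm M_2(D),\ n\ge n_0.
\end{equation}
Since $G_{n_0}\le n_0v^*v$, there is $c_0>0$ such that
\begin{equation}\label{below}
k^*v^*vk\ge c_0\,k^*k,\qquad k\in\mathrm M_2(D).
\end{equation}
Choose $e,e'\in D^+$ of norm one with $ee'=e'$.

(1) Let $z$ be a small positive multiple of $v_1ev_1^*$. Given $0\ne z'\in[0,z]$, choose an irreducible $\pi$ with $\pi(z')\ne0$. A nonzero vector in the range of $\pi(z')$ has the form $\pi(v_1)\xi$, with $\xi$ in the range of $\pi(e^{1/2})$. By \eqref{below}, it is independent of $\pi(v_2)\xi$, which lies in the range of $\pi(z_2)$.

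(2) Put
$$x_i=\eta^{-1}s_i\,v(p_i\otimes e')v^*,\qquad u_j=\eta\,v(n_j\otimes e)v^*.$$
By \eqref{inv} and \eqref{scalar}, $x_i\le s_ia$ and $u_j\le a$.

Suppose that $y\preceq x_i$ and $y\le t_ia$. Put $w=v_ie$ and $r=(w^*w+1-e)^{-1}w^*$, where the inverse exists by \eqref{below}. Then $rv_ie'=e'$, so $(1-wr)x_i=(1-e)rx_i=0$. By Lemma \ref{forms}, the same equalities hold for $y$. Therefore $k=ryr^*$ satisfies $ek=k$ and $y=v_ikv_i^*$. Now \eqref{inv} and \eqref{scalar} give $G_{ii}\|k\|\le\eta t_i$. Hence $y\le\eta t_i\,v(p_i\otimes e)v^*\le u_j$.

Finally, take an irreducible $\pi$ and a unit vector $\xi$ fixed by $\pi(e')$. Let $P$ be the projection onto the essential subspace of $\pi(D)$. By \eqref{below}, there are vectors $\zeta_1,\zeta_2$ with $P\pi(v_i)^*\zeta_j=\delta_{ij}\xi$. The positive map $x\mapsto(\langle\pi(x)\zeta_j,\zeta_i\rangle)_{i,j}$ sends $x_i$ to $\eta^{-1}s_ip_i$ and $u_j$ to $\eta n_j$. It would send an interpolating element to a solution of \eqref{nosol}.
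\end{proof}

\begin{cor}\label{linked}
Elements $z_1,z_2\in[0,a]$ are linked if and only if $\Phi(z_1),\Phi(z_2)$ are linked.
\end{cor}

\begin{proof}
Suppose that $z_1,z_2$ are linked. Scaling down the configuration of Lemma \ref{riesz}(2), we get $x_i\in[0,z_i]$ that have no supremum in $[0,a]$. If $z_1,z_2$ are not linked and $x_i\in[0,z_i]$, then $x_1,x_2$ are comparable in every irreducible representation, so $x_1+(x_2-x_1)_+$ is their supremum. Thus being linked is a property of the order.
\end{proof}

\subsection{The action on strengths}
A \emph{germ} is a decreasing sequence $\omega=(z_n)$ of nonzero elements of $[0,a]$. It is \emph{below $z$} if $z_1\le z$. For $x\in\oH^+$ dominated by a multiple of $a$, define the \emph{strength}
$$\omega[x]=\inf\{t>0:x\le ta\text{ on }z_n\text{ for some }n\}.$$
We say that $\omega$ \emph{measures} $x$ if, for each $0\le t<\omega[x]$, we have $ta\le x$ on some $z_n$. The strength is positively homogeneous, $\omega[a]=1$, and $\omega[x]\le\omega[x']$ whenever $x\le x'$ on some $z_n$. We write $\omega'$ for the germ $(\Phi(z_n))$.

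\begin{lem}\label{sep}
Let $x,x'\in\oH^+$ be dominated by multiples of $a$, with $x\asymp x_0$ for some $x_0\in H^+$. If $x\not\le x'$, there is $0\ne z\in[0,a]$ such that $\omega[x']<\omega[x]$ for all germs $\omega$ below $z$.
\end{lem}

\begin{proof}
By Lemma \ref{sup}, $x\le x'$ fails on $a$. Lemma \ref{dich}(1) gives $z$ such that $\omega[x']\le\theta\,\omega[x]$ and $\omega[x]\ge\delta/\|a\|$ for all germs below $z$.
\end{proof}

\begin{prop}\label{strength}
Suppose that $H$ has no nonzero commutative ideal. Let $0\ne z\in[0,a]$, and let countably many positive elements of $\oH$ and $\oK$ be given, dominated by multiples of $a$ and $b$ respectively. Then there are a germ $\omega$ below $z$ and a number $\tau>0$ such that $\omega$ and $\omega'$ measure the given elements, and
$$\omega'[\Phi(x)]=f_\tau(\omega[x])$$
whenever $x\in[0,a]$ and both $x$ and $\Phi(x)$ are measured.
\end{prop}

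\begin{proof}
Add $\Phi(ta)$ and $\Phi^{-1}(tb)$, for rational $t\in(0,1)$, to the given elements. We require each of the following to hold on some term of $\omega$:
\begin{enumerate}
\item[(a)] $x\le ta$ or $ta\le x$, for each given $x\in\oH^+$ and each rational $t>0$;
\item[(b)] $\delta a\le\Phi^{-1}(tb)\le\theta a$ for some $\delta>0$ and $\theta<1$, for each rational $t\in(0,1)$;
\item[(c)] $\theta(a+\eps)\le a$ for some $\eps>0$, for each rational $\theta\in(0,1)$.
\end{enumerate}
We impose the corresponding requirements on $\omega'$. By Lemma \ref{dich}, each requirement can be met below any nonzero element. For (b), note that $b\le tb$ and $tb\le0$ fail on every nonzero element of $[0,b]$.

By hypothesis, some irreducible representation of dimension at least two does not vanish at $z$. So $z$ is linked with $a$. Using Lemma \ref{riesz}(1) to shrink the two elements alternately, we construct germs $\omega_1$ below $z$ and $\omega_2$ below $a$ that meet all the requirements and whose $n$th terms are linked for every $n$. By Corollary \ref{linked}, the situation is symmetric in $\Phi$ and $\Phi^{-1}$.

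By (a), the given elements are measured. For rational $t\in(0,1)$, put
$$\rho_i(t)=\omega_i'[\Phi(ta)],\qquad\sigma_i(t)=\omega_i[\Phi^{-1}(tb)].$$
These functions are nondecreasing, and by (b) their values lie in $(0,1)$. Since $\Phi$ preserves local comparison, measured elements satisfy
\begin{equation}\label{comon}
\omega_i[x]<\omega_i[x']\ \Longrightarrow\ \omega_i'[\Phi(x)]\le\omega_i'[\Phi(x')].
\end{equation}
In particular $\rho_i(t)\to0$ and $\sigma_i(t)\to0$ as $t\to0$.

Write $P_i(\hat t)=\widehat{\rho_i(t)}$. We claim that, for rational $0<s_i<t_i<1$,
\begin{equation}\label{key}
\frac{\hat s_1}{\hat t_1}+\frac{\hat s_2}{\hat t_2}>1\ \Longrightarrow\ \frac{P_1(\hat s_1)}{P_1(\hat t_1)}+\frac{P_2(\hat s_2)}{P_2(\hat t_2)}\ge1.
\end{equation}
Suppose not. Choose $s_i'>\rho_i(s_i)$ and $t_i'<\rho_i(t_i)$ in $(0,1)$ such that the numbers $\lambda_i=\widehat{s_i'}/\widehat{t_i'}$ have sum at most $1$. Let $z_i$ be the $n$th term of $\omega_i$, with $n$ large, and let $\beta=b+\eps$, with $\eps$ small. By (a) and (c),
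$$\Phi(s_ia)\le s_i'\beta\quad\text{and}\quad t_i'\beta\le\Phi(t_ia)\qquad\text{on }\Phi(z_i).$$
Take $x_i,u_j$ from Lemma \ref{riesz}(2), and put $y_i=\Phi(x_i)$ and $k_i=\gamma_\beta^{-1}(y_i)\in K^+$. Then $y_i\le s_i'\beta$, so $\gamma_\beta(k_i/\lambda_i)\le t_i'\beta$. Moreover $\gamma_\beta(k_i/\lambda_i)\asymp y_i$, and $t_i'\beta\le\Phi(t_ia)\le\Phi(u_j)$ on $y_i$. It follows that $k_i\le\lambda_i\gamma_\beta^{-1}(\Phi(u_j))$. Adding these inequalities, we get
$$y_i\le\gamma_\beta(k_1+k_2)\le\Phi(u_j)\qquad(i,j=1,2).$$
Applying $\Phi^{-1}$ contradicts the choice of $x_i$ and $u_j$. This proves \eqref{key}.

Fix $t_2$ in \eqref{key} and take $s_2$ small. We see that $P_1(\theta\alpha)/P_1(\alpha)\to1$ as $\theta\uparrow1$, uniformly in $\alpha$. Hence $\rho_1$ extends continuously to $(0,1)$, and by symmetry so do $\rho_2,\sigma_1,\sigma_2$. By \eqref{comon}, $\rho_i$ and $\sigma_i$ are mutually inverse homeomorphisms. We now have
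$$\frac{P_1(\theta\alpha)}{P_1(\alpha)}+\frac{P_2((1-\theta)\alpha')}{P_2(\alpha')}=1\qquad(0<\theta<1,\ \alpha,\alpha'>0).$$
Indeed, \eqref{key} and continuity give $\ge$, and the analogue of \eqref{key} for $\Phi^{-1}$ gives $\le$.

So $P_i(\theta\alpha)/P_i(\alpha)$ does not depend on $\alpha$, whence $P_i(\alpha)=\tau_i\alpha^{q_i}$ with $\tau_i,q_i>0$. The identity $\theta^{q_1}+(1-\theta)^{q_2}=1$ forces $q_1=q_2=1$. Thus $\rho_1=f_{\tau_1}$. By \eqref{comon}, the germ $\omega=\omega_1$ and the number $\tau=\tau_1$ have the required property.
\end{proof}

\section{Intervals without a commutative part}\label{S4}

Put $V=Q(H)^{sa}$ and $W=Q(K)^{sa}$. We transport the notions of Section \ref{S3} by the maps $x\mapsto a^{1/2}xa^{1/2}$ and $y\mapsto b^{1/2}yb^{1/2}$. Thus $a$ and $b$ become $1$, the test elements in a local comparison range over $V^+$ or $W^+$, and $\Phi$ maps $[0,1]_V$ onto $[0,1]_W$.

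\begin{lem}\label{calc}
Let $x,x'\in\oH^+$ and $z\in V^+$.
\begin{enumerate}
\item If $x,x'\le1$ and $x\le x'$ on $z$, then $f_\lambda(x)\le f_\lambda(x')$ on $z$. In particular, a germ $\omega$ that measures $x$ also measures $f_\lambda(x)$, and $\omega[f_\lambda(x)]=f_\lambda(\omega[x])$.
\item If $x,x'$ are invertible and $x\le x'$ on $z$, then $v^*x'^{-1}v\le v^*x^{-1}v$ for all $v\in\oH$ with $vv^*\in V$ and $vv^*\preceq z$.
\item Let $w\in V^+$ be essential. If $x\in V$ and $x\not\le x'$, there are $\theta'<1$ and $u\in V^+$, dominated by a multiple of $w$, such that $u\le\theta'x$ and $u\not\le x'$. In particular, $w$ is nonsingular.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $x\le x'$ on $z$. By Lemma \ref{sup}, the implication $y\le x\Rightarrow y\le x'$ extends to all $y\in\oH^+$ such that $y\asymp y_0\preceq z$ for some $y_0\in V^+$. For (1), apply this to $y=f_{1/\lambda}(y_0)$, where $y_0\le f_\lambda(x)$. For (2), apply it to $y=v(v^*x^{-1}v+\eps)^{-1}v^*$, use \eqref{inv}, and let $\eps\to0$.

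For (3), Lemma \ref{dich}(1) gives $\theta<1$ and a nonzero $z'\in V^+$, dominated by a multiple of $x$, on which $x'\le\theta x$. Since $w$ is essential, we may assume $z'\le w$. Let $\lambda z'$ be the largest multiple of $z'$ below $x$, and take $u=\theta'\lambda z'$ with $\theta<\theta'<1$. For the last assertion, take $x=1$ and let $x'$ be the support projection of $w$; then no such $u$ can exist.
\end{proof}

\begin{prop}\label{formula}
Suppose that $H$ has no nonzero commutative ideal, and let $\Phi:\BB(H)\to\BB(K)$ be an order isomorphism. Put $\kappa=\Phi(0)$. Then $1\pm\kappa$ are essential, and there is a Jordan $^*$-isomorphism $J:\oH\to\oK$ such that
$$\Phi=m_\kappa\circ J\quad\text{and}\quad J\circ\Phi^{-1}=m_{-\kappa}$$
on the open unit balls of $V$ and $W$, respectively.
\end{prop}

\begin{proof}
We regard $\Phi$ as a map $[0,1]_V\to[0,1]_W$, and put
$$c=\Phi(1/2)=(1+\kappa)/2,\qquad d=\Phi^{-1}(1/2).$$
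Since $1/2$ is essential, so are $c$ and $d$. Considering $x\mapsto1-\Phi(1-x)$ shows that $1-c$ is essential too.

Below, $(\omega,\tau)$ ranges over all pairs given by Proposition \ref{strength} for the countably many elements under discussion. By Lemma \ref{sep}, inequalities between strengths that hold for all these pairs give inequalities between elements. Note that
$$\omega[d]=\frac1{1+\tau},\qquad\omega'[c]=\frac\tau{1+\tau}.$$

\emph{The derivative at $0$.} Let $x\in V$ with $0\le x\le d$, and let $0<s,t<1$. Then
$$\omega'\Big[\frac{\Phi(tx)}t\Big]=\frac{\tau\,\omega[x]}{1+t(\tau-1)\omega[x]},\qquad|(\tau-1)\omega[x]|\le1.$$
Consequently
\begin{equation}\label{harnack}
(1-t)\frac{\Phi(tx)}t\le(1+s)\frac{\Phi(sx)}s .
\end{equation}
So the norm limit $Lx=\lim_{t\to0}\Phi(tx)/t$ exists in $W$ and lies between the elements $(1\mp t)\Phi(tx)/t$. Hence $\omega'[Lx]=\tau\,\omega[x]$, and in particular $Ld=c$.

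The same limit defines $L$ on the positive cone of the order ideal $V_d$ of $V$ generated by $d$. This map is positively homogeneous and order preserving, and its values lie in the order ideal $W_c$ generated by $c$. The analogous map for $\Phi^{-1}$ divides strengths by $\tau$, so it is the inverse of $L$.

Sch\"affer's theorem \cite[Theorem B]{Schaffer} states that a positively homogeneous order isomorphism between the open cones of Archimedean order unit spaces is linear; see also \cite[Theorem 5.2]{LIG}. The conclusion passes to closed cones, since $x=\inf_{\eps>0}(x+\eps d)$. Thus $L$ extends to a linear order isomorphism $V_d\to W_c$.

\emph{The Jordan isomorphism.} The elements $c$ and $d$ are nonsingular. By polar decomposition, $a^{1/2}d^{1/2}=hu$ with $h\in H^+$ and $u\in\oH$ unitary. Hence the space $\{y\in\oH^{sa}:d^{1/2}yd^{1/2}\in V\}$ contains $u^*\tH^{sa}u$, and similarly for $c$. By Lemma \ref{ext}, there is a Jordan $^*$-isomorphism $J:\oH\to\oK$ such that the formula
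$$L(d^{1/2}yd^{1/2})=c^{1/2}J(y)c^{1/2},\qquad y\in\oH^{sa},$$
extends $L$.

For $y\in V_d^+$ we have $Ly\asymp\Phi(ty)$ when $t$ is small. So, for $z\in[0,1]_V$, $y\preceq z$ is equivalent to $Ly\preceq\Phi(z)$. The extended map $L$ therefore carries comparisons on $z$ to comparisons on $\Phi(z)$. Comparing with multiples of $d$, we obtain
\begin{equation}\label{Lstr}
\omega'[Lx]=\tau\,\omega[x]
\end{equation}
for all measured $x\in\oH^+$ dominated by a multiple of $d$.

\emph{The formula.} For $x\in[0,1]_V$ with $x$ and $1-x$ invertible, put
$$k_x=1-d+d^{1/2}(x^{-1}-1)d^{1/2},\qquad N(x)=d^{1/2}k_x^{-1}d^{1/2}.$$
Here $k_x$ is positive and invertible. A positive element $d^{1/2}yd^{1/2}$ lies below $N(x)$ exactly when $y^{1/2}k_xy^{1/2}\le1$. Hence Lemma \ref{calc}(2), with $v=d^{1/2}y^{1/2}$, shows that $x\le x'$ on $z$ implies $N(x)\le N(x')$ on $z$.

For a scalar $t$ we have $N(t)=f_\lambda(d)/\lambda$, where $\lambda=1/t-1$. By Lemma \ref{calc}(1), $\tau\,\omega[N(t)]=f_\tau(t)$. Comparing $x$ with scalars and using \eqref{Lstr}, we get
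$$\omega'[LN(x)]=f_\tau(\omega[x])=\omega'[\Phi(x)].$$
Since $LN(x)\asymp c$, Lemma \ref{sep} applies in both directions and gives
\begin{equation}\label{pre}
\Phi(x)=c^{1/2}J(k_x)^{-1}c^{1/2}.
\end{equation}

Comparing strengths also shows that $\Phi(1/3)=f_{1/2}(c)=c(2-c)^{-1}$. As $k_{1/3}=1+d$, equation \eqref{pre} yields $J(d)=1-c$. Put $y=2J(x)-1$ and $s=(1-c)^{1/2}$. Then
$$J(k_x)=1-2s\,y(1+y)^{-1}s,\qquad J(k_x)^{-1}=1+2s\,y(1+\kappa y)^{-1}s.$$
So \eqref{pre} reads $2\Phi(x)-1=m_\kappa(y)$, which is the first formula. The same construction for $\Phi^{-1}$ produces $L^{-1}$, $J^{-1}$ and the parameter $2d-1=-J^{-1}(\kappa)$. This gives the second formula.
\end{proof}

We must still show that $J(V)=W$. For $\|\kappa\|<1$, this is analogous to the Kaup--Upmeier theorem on biholomorphically equivalent balls \cite{KU}. The next lemma also allows $\|\kappa\|=1$.

\begin{lem}\label{subspace}
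Let $E,F$ be closed unital subspaces of the self-adjoint part of a monotone complete $C^*$-algebra. Let $\Phi$ be an order isomorphism between their closed unit balls, put $\kappa=\Phi(0)$, and suppose that $g=(1-\kappa^2)^{1/2}$ is nonsingular. If $\Phi=m_\kappa$ and $\Phi^{-1}=m_{-\kappa}$ on the open balls, then
$$E=F=\{y=y^*:gyg\in F\},$$
and $y\kappa y\in F$ for all $y\in F$.
\end{lem}

\begin{proof}
Put $E^g=\{y=y^*:gyg\in E\}$, and define $F^g$ likewise. Note that $\kappa\in E\cap F$. We claim that, for self-adjoint $y$ with $\|y\|\le1/2$,
$$y\in F\iff y(1-\kappa y)^{-1}\in E^g.$$
The right side says that $x=m_{-\kappa}(y)$ belongs to $E$, and this holds if $y\in F$. Conversely, suppose that $x\in E$. Then $\Phi^{-1}(-1/2)\le x\le\Phi^{-1}(1/2)$, so $\|\Phi(x)\|\le1/2$ and $m_{-\kappa}(\Phi(x))=x$. Since $m_{-\kappa}$ is injective, $y=\Phi(x)\in F$.

The maps $y\mapsto y(1\mp\kappa y)^{-1}$ are mutually inverse near $0$. Taking Taylor coefficients in the claim, we conclude that $F=E^g$ and that $y(\kappa y)^n\in F$ for $y\in F$ and $n\ge0$. By symmetry, $E=F^g$.

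In particular $\kappa^n\in F$. Polarizing $y\kappa y$ gives $\kappa^ny+y\kappa^n\in F$ for $y\in F$. Thus $F$ is invariant under Jordan multiplication by real continuous functions of $\kappa$, and hence under $y\mapsto gyg$. This means that $F\subseteq F^g=E$. By symmetry, $E=F$.
\end{proof}

We turn to the converse.

\begin{prop}\label{exist}
For every admissible $\kappa\in\BB(K)$, some order automorphism of $\BB(K)$ sends $0$ to $\kappa$.
\end{prop}

\begin{proof}
We work on $[0,1]_W$. Put $c=(1+\kappa)/2$ and
$$T_1=\Big(\frac{c}{\max(c,1-c)}\Big)^{1/2},\qquad T_2=\Big(\frac{1-c}{\max(c,1-c)}\Big)^{1/2}.$$
Let $T$ be either of these elements and put $k=1-T^2$. Then $k\in R(K)^+$, and $T^2$ is essential. Moreover, $TyT\in Q(K)$ implies $y\in Q(K)$, because $g$ is the product of $T$ and a continuous function of $\kappa$.

For $x\in\oK^+$ with $\|x\|<1$, define $F_T(x)$ by $\widehat{F_T(x)}=T\hat xT$; explicitly, $F_T(x)=Tx(1-kx)^{-1}T$. Extend $F_T$ to all positive contractions by $F_T(x)=\sup_{t<1}F_T(tx)$. This map preserves the order.

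We show that $F_T$ maps $[0,1]_W$ into itself. Given $x\in[0,1]_W$, put
$$s=k^{1/2}xT\in Q(K),\qquad r=1-k^{1/2}xk^{1/2}\in1+R(K).$$
Then $r\ge T^2$, so $r$ is nonsingular. With $\eps=1/t-1$ we have
$$F_T(tx)=t\big(TxT+s^*(r+\eps)^{-1}s\big)\le1.$$
It follows that $ss^*\le r$. So $s=r^{1/2}\zeta$ for some $\zeta\in\oK$, and $F_T(x)=TxT+\zeta^*\zeta$. Since $T^2\le r$, the elements $T(r+\eps)^{-1/2}sT$ of $Q(K)$ converge in norm to $T\zeta T$. Hence $\zeta\in Q(K)$, and
$$\zeta^*\zeta=TxkxT+\zeta^*(1-r)\zeta\in Q(K).$$

For positive $x,y$ of norm less than $1$, \eqref{inv} shows that $x+y\le1$ is equivalent to $\|\hat y^{1/2}\hat x^{1/2}\|\le1$. So the condition $F_T(x)+y\le1$ is symmetric in $x$ and $y$. Passing to suprema, we get
$$F_T(x)\le y\iff x\le G_T(y):=1-F_T(1-y)$$
for all positive contractions $x,y\in\oK$. In particular $F_TG_T(y)\le y$.

Suppose that equality fails for some $y\in[0,1]_W$. Lemma \ref{calc}(3) gives a positive $u\le y$ with $\|u\|<1$, dominated by a multiple of $T^2$, such that $u\not\le F_TG_T(y)$. Factoring $\hat u=T\hat xT$, we have $u=F_T(x)$. Then $x\le G_T(y)$ and $u\le F_TG_T(y)$, a contradiction. So $F_TG_T$ is the identity on $[0,1]_W$. Conjugating by $y\mapsto1-y$ shows that $G_TF_T$ is the identity too. Thus $F_T$ is an order automorphism.

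Finally, functional calculus and the nonsingularity of $1-c$ give
$$F_{T_2}(c)=T_1^2(1+T_1^2)^{-1}=F_{T_1}(1/2).$$
So $F_{T_2}^{-1}F_{T_1}$ sends $1/2$ to $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Take $J$ and $\kappa$ from Proposition \ref{formula}, which also gives (iii). Apply Lemma \ref{subspace} to $\Phi\circ J^{-1}$ with $E=J(V)$ and $F=W$. We obtain $J(Q(H))=Q(K)$, condition (ii), and, by polarization,
$$y\kappa y'+y'\kappa y\in Q(K),\qquad y,y'\in Q(K).$$
Replace $y$ by $by$ and $y'$ by $y'b$. Since $b\kappa b\in K\subseteq R(K)$, the second summand lies in $Q(K)$. Hence $by\kappa y'b\in Q(K)$, so $b^2y\kappa y'b^2\in K$ and $y\kappa y'\in Q(K)$. This is (i). The pair is unique because $\kappa=\Phi(0)$, $m_\kappa$ is injective, and $J$ is determined by its restriction to $V$.

(2) By (1), the automorphism of Proposition \ref{exist} equals $m_\kappa\circ J_0$ on the open ball, for some $J_0$ preserving $Q(K)$. Precomposing it with $J_0^{-1}J$ gives the required $\Phi$. For uniqueness, note that $x=\sup_{0<t<1}\inf_{0<s<1-t}(tx+s)$ in $[0,1]_V$. So an order isomorphism is determined by its values on the open ball.
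\end{proof}

\section{The reduction of the general case}\label{S5}

\begin{proof}[Proof of Theorem \ref{split}]
The ideal $I$ is the intersection of the kernels of the irreducible representations of dimension at least two. It is also the annihilator of the commutator ideal. Hence $H/I$ has no nonzero commutative ideal, $H/I^\perp$ is commutative, and $I^{\perp\perp}=I$.

An element of $[0,a]$ belongs to $I$ exactly when it is not linked with $a$. It belongs to $I^\perp$ exactly when it has no nonzero minorant in $I^+$. By Corollary \ref{linked}, $\Phi$ carries these two subsets of $[0,a]$ onto the corresponding subsets of $[0,b]$.

Let $N$ be a closed ideal and $x,x'\in[0,a]$. Then $x\le x'$ modulo $N^\perp$ if and only if every element of $N^+$ below $x$ lies below $x'$. To see this, use the irreducible representations that do not vanish on $N$, together with the elements $x^{1/2}ex^{1/2}$, where $e$ runs through an approximate unit of $N$. Moreover, a quotient map $q$ sends $[0,a]$ onto $[0,q(a)]$ by \cite[Proposition 1.5.10]{Pedersen}. Taking $N=I^\perp$ and $N=I$, we obtain $\Phi_0$ and $\Phi_1$. They determine $\Phi$ because $I'\cap I'^\perp=0$.
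\end{proof}

We shall use the commutative theorem in the following form; see \cite[Theorem 2.1]{ES} or \cite[Proposition 3.3]{EK}. Let $Y,Y'$ be compact Hausdorff spaces and let $\Psi:C(Y,[-1,1])\to C(Y',[-1,1])$ be an order isomorphism. Then there is a homeomorphism $\mu:Y'\to Y$ such that, for each $p$ in a dense subset of $Y'$, we have $\Psi(f)(p)=h_p(f(\mu(p)))$ for an increasing bijection $h_p$ of $[-1,1]$. In particular, after identifying $Y'$ with $Y$ through $\mu$, two functions agree on an open set if and only if their images do.

\begin{proof}[Proof of Theorem \ref{class}]
Clearly (3) implies (2), and (2) implies (1). Assume (1). By Lemma \ref{ext}, it suffices to find a unital linear order isomorphism $Q(H)^{sa}\to Q(K)^{sa}$.

The algebra $H$ is the pullback of $H/I$ and $H/I^\perp=C_0(X)$ over a common quotient $C_0(X_0)$, where $X_0$ is closed in $X$. Let $Y=\beta X$, and let $Z$ be the closure of $X_0$ in $Y$. Since $X$ is $\sigma$-compact, $Z=\beta X_0$. Put $V_0=Q(H/I)^{sa}$. In the coordinates \eqref{chart}, the pullback gives an identification of ordered spaces
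\begin{equation}\label{pullback}
Q(H)^{sa}=\{(y,f)\in V_0\oplus C(Y,\mathbb R):f|_Z=r(y)\}.
\end{equation}
Here $r:V_0\to C(Z,\mathbb R)$ is unital and positive, and it is onto by the lifting result used above. There are corresponding data $W_0,Y',Z',r'$ for $K$, and $\Phi(y,f)=(\Phi_0(y),\Phi_1(f))$.

Identify $Y'$ with $Y$ by the commutative theorem. If $H=I$, we are done. Otherwise, identify $W_0$ with $V_0$ by the Jordan isomorphism attached to $\Phi_0$. Then $\Phi_0$ and its inverse equal $m_\kappa$ and $m_{-\kappa}$ on the open ball. We show that $Z=Z'$ and $r=r'$.

For an open set $O\subseteq Y$, put
$$E_O=\{(y,y')\in V_0\oplus V_0:r(y)=r(y')\text{ on }O\cap Z\},$$
and define $F_O$ in the same way using $r'$ and $Z'$. A pair $(y,y')$ of contractions lies in $E_O$ if and only if, for each $p\in O$, there are elements $(y,f)$ and $(y',f')$ of $\BB(H)$ with $f=f'$ near $p$. For the nontrivial direction, take any two lifts and replace $f'$ by $\chi f+(1-\chi)f'$, where $\chi:Y\to[0,1]$ is continuous, supported in $O$, and equal to $1$ near $p$.

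Therefore $\Phi_0\times\Phi_0$ maps the unit ball of $E_O$ onto that of $F_O$. Lemma \ref{subspace}, with parameter $(\kappa,\kappa)$, gives $E_O=F_O$. Testing on $(1,0)$ yields $Z=Z'$. If $p\in Z$ and $r(y)(p)=0$, the open mapping theorem lets us approximate $y$ by elements whose images under $r$ vanish near $p$. Hence $r'(y)(p)=0$. Since $r$ and $r'$ are unital, they coincide. In view of \eqref{pullback}, this proves (3).

It remains to prove the last assertion. A Jordan $^*$-isomorphism $H\to K$ maps $[0,a]$ onto $[0,b']$ for some strictly positive $b'\in K$. Both $[0,b']$ and $[0,b]$ are copies of $\BB(K)$, so (1) holds.

Conversely, let $J$ be as in (3), with $H$ and $K$ separable. We recognize $K$ inside $Q(K)$ by separability, an idea used by Brown for multiplier algebras \cite{Brown2}. Let $h\in H^{sa}$ and $v=J(h)$. Then $vQ(K)v=J(hQ(H)h)$ is contained in the separable space $J(H)$. Put $e_n(t)=\min(1,(nt-1)_+)$, so that $ve_n(b)v$ increases to $v^2$.

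Suppose that this sequence is not norm Cauchy. Then there are positive differences $d_j=e_{m_j}-e_{n_j}$, with disjoint supports tending to $0$, such that $\inf_j\|vd_j(b)v\|>0$. For $\alpha\in\ell^\infty$, the series $\sum_j\alpha_jb\,d_j(b)$ converges in $K$. Its sum equals $b^{1/2}y_\alpha b^{1/2}$ for a unique $y_\alpha\in Q(K)$. Thus $\alpha\mapsto vy_\alpha v$ is a bounded operator from $\ell^\infty$ to a separable Banach space. By Grothendieck's theorems \cite{Groth}, such an operator is weakly compact and sends the unit vectors to a norm null sequence. This is a contradiction.

Hence $\|v(1-e_n(b))v\|\to0$. So $v$ is the norm limit of the elements $e_n(b)ve_n(b)$, which lie in $K$. Thus $J(H)\subseteq K$, and equality follows by symmetry.
\end{proof}

\begin{proof}[Proof of Corollary \ref{global}]
We may assume that the order isomorphism $\Phi$ fixes $0$. Take strictly positive elements $a_0\in A$ and $b_0\in B$, and put $a=a_0+\Phi^{-1}(b_0)$. Then $a$ and $\Phi(a)$ are strictly positive. Apply Theorem \ref{class} to $[0,a]$ and $[0,\Phi(a)]$.
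\end{proof}

\section{Remarks and a further question}\label{S6}

\begin{rem}\label{noteffect}
Closed intervals cannot be reduced to effect algebras. Let $H$ be the algebra of norm convergent sequences of compact operators on $\ell^2$, and let $a\in H$ be strictly positive. Then $\oH$ consists of all bounded sequences of operators, and $Q(H)$ of those that converge in the weak operator topology. The sequence with terms $0$ for odd $n$ and $e_{1n}+e_{n1}$ for even $n$ belongs to $Q(H)$, but its square does not. By Theorem \ref{class}, $[0,a]$ is not order isomorphic to the effect algebra of any unital $C^*$-algebra. In this example no nonzero scalar is admissible, while every $\kappa\in H^{sa}$ with $\|\kappa\|<1$ is.
\end{rem}

\begin{rem}
In the last assertion of Theorem \ref{class}, it is not enough that one of $H,K$ be separable. If $a$ is a positive injective compact operator on $\ell^2$, then $[0,a]$ is order isomorphic to the effect algebra of $\mathcal B(\ell^2)$. Here $H$ is the algebra of compact operators, while $K=\mathcal B(\ell^2)$.
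\end{rem}

\begin{rem}
The local theory also gives back the automatic affinity found in \cite{EK}. Let $A$ be $\sigma$-unital without nonzero commutative ideals, and let $\Phi:A^+\to B^+$ be an order isomorphism. Given $x\in A^+$ and $N>1$, choose a strictly positive $a$ with $\Phi(a)\ge2\Phi(Nx)$. Apply \eqref{harnack} on $[0,a]$ to the element $Nx$, with parameters $t/N$ and $s/N$, and let $N\to\infty$. This shows that $\Phi$ is positively homogeneous, so it is linear by \cite{HO}. Applying this to translates of the cone shows that every order isomorphism $A^{sa}\to B^{sa}$ is affine.
\end{rem}

The equivalence of (1) and (2) in Theorem \ref{class} does not mention multiplication, although its proof depends on it. This suggests the following question.

\begin{prob}
If the intervals $[0,1]$ of two complete Archimedean order unit spaces are order isomorphic, must they be affinely order isomorphic?
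\end{prob}

\begin{thebibliography}{99}

\bibitem{AAP} C. A. Akemann, J. Anderson and G. K. Pedersen, \emph{Excising states of $C^*$-algebras}, Canad. J. Math. 38 (1986), 1239--1260.

\bibitem{Berberian} S. K. Berberian, \emph{Baer $^*$-Rings}, Springer, 1972.

\bibitem{Brown1} L. G. Brown, \emph{Close hereditary $C^*$-subalgebras and the structure of quasi-multipliers}, arXiv:1501.07613.

\bibitem{Brown2} L. G. Brown, \emph{Determination of $A$ from $M(A)$ and related matters}, C. R. Math. Rep. Acad. Sci. Canada 10 (1988), 273--278.

\bibitem{BG} P. Busch and S. P. Gudder, \emph{Effects as functions on projective Hilbert space}, Lett. Math. Phys. 47 (1999), 329--337.

\bibitem{ES} V. Ehsani and F. Sady, \emph{Lattice isomorphisms between certain sublattices of continuous functions}, arXiv:1907.08786.

\bibitem{EK} Y. El Khatiri, \emph{Order isomorphisms in $C^*$-algebras}, arXiv:2601.14873.

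\bibitem{FP} M. Frank and V. I. Paulsen, \emph{Injective envelopes of $C^*$-algebras as operator modules}, Pacific J. Math. 212 (2003), 57--69.

\bibitem{Groth} A. Grothendieck, \emph{Sur les applications lin\'eaires faiblement compactes d'espaces du type $C(K)$}, Canad. J. Math. 5 (1953), 129--173.

\bibitem{Hamana} M. Hamana, \emph{Regular embeddings of $C^*$-algebras in monotone complete $C^*$-algebras}, J. Math. Soc. Japan 33 (1981), 159--183.

\bibitem{Harris} L. A. Harris, \emph{Bounded symmetric homogeneous domains in infinite dimensional spaces}, Lecture Notes in Math. 364, Springer, 1974, 13--40.

\bibitem{HO} O. Hatori and S. Oi, \emph{Order isomorphisms on positive cones of non-unital $C^*$-algebras}, arXiv:2609.21339.

\bibitem{Kadison} R. V. Kadison, \emph{A generalized Schwarz inequality and algebraic invariants for operator algebras}, Ann. of Math. 56 (1952), 494--503.

\bibitem{KU} W. Kaup and H. Upmeier, \emph{Banach spaces with biholomorphically equivalent unit balls are isomorphic}, Proc. Amer. Math. Soc. 58 (1976), 129--133.

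\bibitem{LIG} B. Lemmens, H. van Imhoff and O. van Gaans, \emph{On the linearity of order-isomorphisms}, arXiv:1904.06393.

\bibitem{Molnar} L. Moln\'ar, \emph{Order-automorphisms of the set of bounded observables}, J. Math. Phys. 42 (2001), 5904--5909.

\bibitem{Mori} M. Mori, \emph{Order isomorphisms of operator intervals in von Neumann algebras}, arXiv:1811.01647.

\bibitem{Pedersen} G. K. Pedersen, \emph{$C^*$-Algebras and Their Automorphism Groups}, Academic Press, 1979.

\bibitem{SW} K. Sait\^o and J. D. M. Wright, \emph{Monotone Complete $C^*$-algebras and Generic Dynamics}, Springer, 2015.

\bibitem{Schaffer} J. J. Sch\"affer, \emph{Orders, gauge, and distance in faceless linear cones. II}, Arch. Rational Mech. Anal. 67 (1978), 305--313.

\bibitem{Semrl} P. \v{S}emrl, \emph{Order isomorphisms of operator intervals}, Integral Equations Operator Theory 89 (2017), 1--42.

\end{thebibliography}

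\end{document}
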